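\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fSZ}{\mathfrak S_{\mathfrak Z}}
\newcommand{\cyl}[1]{\mathrm{cyl}(#1)}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title{A Short Proof of the Covariance Criterion\\ for Complex Sequential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a complex sequential growth model a causal set acquires its elements one at a time, and each birth carries a complex amplitude. Surya and Zalel gave a criterion for the resulting measure to extend to a sigma-algebra containing all the covariant events, and showed that it need only be tested on chains and antichains. We give a short proof of their results in full generality. The criterion is read off from one identity relating the complex process to a classical one. The chain and the antichain are extremal because they define the coarsest and the finest members of a family of partitions of a single set. No vector measure theory and no recursion on causal sets is needed.
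\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro.sec}

Causal set theory replaces the spacetime continuum by a locally finite partial order \cite{blms}, and a dynamics for the theory is a way of weighting such orders. In the classical sequential growth models of Rideout and Sorkin \cite{rs} the weights come from a random process in which elements are born in succession. The order of the births is unphysical, and the events which are insensitive to it, the {\sl covariant events}, refer to the whole infinite history. To assign them a measure one has to pass from the algebra $\fZ$ of finite stage events to the sigma-algebra $\fSZ$ which it generates \cite{obs}.

With probabilities this step is always possible. With complex amplitudes it can fail, as Dowker, Johnston and Surya showed for complex percolation \cite{djs}. They traced the failure to the amount $\zeta\geq 0$ by which the moduli of the transition amplitudes out of a causal set sum to more than one. Surya and Zalel \cite{sz} turned this observation into a general criterion. If the largest value of $\zeta$ at stage $n$ is summable over $n$, then the measure has bounded variation and extends. If the smallest value is not summable, then it has unbounded variation and does not extend. For the complexified Rideout--Sorkin, or $\bC$SG, models they also proved that these two values are attained at the antichain and at the chain, which makes the criterion explicit in the coupling constants. Further background can be found in \cite{thesis}, and a recent application in \cite{xu}.

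The proof in \cite{sz}, which is the only one we know of, has three parts. First, extension is reduced to bounded variation by the Carath\'eodory--Hahn--Kluv\'anek theorem on vector measures. Second, the variation is identified with the supremum of a sequence of sums, one for each stage, and these are bounded recursively. Third, the extremal causal sets are found. The chain takes the most work: one deletes a maximal element, separates the transitions into two types, derives recursions linking consecutive stages and argues by induction.

In this work we replace these steps by two observations. The first is that the modulus of the amplitude of a finite history is a probability multiplied by the factors $1+\zeta$ met along the way. The same factors drive the estimates of \cite{djs,sz}. By keeping them attached to individual histories we get both halves of the criterion at once, together with a dominating positive measure, so that the classical extension theorem suffices. The second observation is that adjoining to a set of elements their ancestors does not change the largest label in the set. This makes the minimality of the chain a case of the triangle inequality.

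The tools we use are not new. Normalising the moduli of complex weights to get a probability is the usual reweighting device of Monte Carlo simulation, and writing a complex measure in terms of positive ones is textbook material. The description of a transition as the choice of an arbitrary subset, followed by its closure to the past, is well known for the classical models \cite{obs,ar}. That the antichain gives the finest partition is already the argument for Lemma 3.4 of \cite{sz}. What we have not seen before is the use of the first two tools for this criterion, and the remark that the chain gives the coarsest partition.

In Section \ref{growth.sec} we set up the growth models and state the extension theorem. Section \ref{results.sec} contains the proof: the general criterion is Theorem \ref{main.thm} in Section \ref{general.sec}, and its $\bC$SG form is obtained from Lemma \ref{extreme.lemma} in Section \ref{csg.sec}. In Section \ref{examples.sec} we recover the examples of \cite{sz}, and in Section \ref{discussion.sec} we point out a consequence of the proof for covariant observables. Appendix \ref{defs.app} collects terminology and Appendix \ref{ext.app} proves the extension theorem. The only results quoted in the proof are three standard facts of measure theory, which are stated there.

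\section{Sequential Growth with Complex Amplitudes}
\label{growth.sec}

Write $[n]=\{1,\ldots,n\}$ and $[0]=\emptyset$. Let $\Omega_n$ be the finite set of partial orders $\prec$ on $[n]$ which are {\sl naturally labelled}, i.e.,
\begin{equation}
i\prec j \ \Longrightarrow\ i<j,
\label{natural.eq}
\end{equation}
and let $\Omega$ be the set of such orders on $\{1,2,\ldots\}$. The restriction of an order $c$ to $[r]$ is denoted $c|_r$. The members of the sets $\Omega_n$, $n\geq1$, are the {\sl nodes} of a tree, in which $c'\in\Omega_{n+1}$ is a {\sl child} of $c'|_n$. A child of $c\in\Omega_n$ is specified by the past $D$ of the new element $n+1$, which can be any stem\footnote{Appendix \ref{defs.app} explains this and the other order theoretic terms.} of $c$. We call this child $c_D$.

Each node $c\in\Omega_n$ has a {\sl cylinder set} $\cyl{c}=\{\omega\in\Omega : \omega|_n=c\}$, which is the disjoint union of the cylinder sets of its children. The cylinder sets generate the {\sl event algebra} $\fZ$ and the sigma-algebra $\fSZ$. Any given event in $\fZ$ is, for all large enough $n$, a disjoint union of cylinder sets of nodes in $\Omega_n$.

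\subsection{The Dynamics}

Assign to the transitions in the tree amplitudes $A(c\to c')\in\bC$ which obey the {\sl Markov sum rule} $\sum_{c'}A(c\to c')=1$, where $c'$ runs over the children of $c$. The formula
\begin{equation}
\mu(\cyl{c})=\prod_{r=1}^{n-1}A(c|_r\to c|_{r+1}),\qquad c\in\Omega_n,
\label{mu.eq}
\end{equation}
then defines a finitely additive function $\mu:\fZ\to\bC$ with $\mu(\Omega)=1$. As in \cite{sz} we put
\begin{equation}
\zeta(c)=\sum_{c'}|A(c\to c')|-1,\qquad
\zeta_n^\mx=\max_{c\in\Omega_n}\zeta(c),\qquad
\zeta_n^\mn=\min_{c\in\Omega_n}\zeta(c).
\label{zeta.eq}
\end{equation}
These numbers are non-negative by the sum rule.

The {\sl complex sequential growth} ($\bC$SG) models are the special case
\begin{equation}
A(c\to c_D)=\frac{\lambda(\varpi,m)}{\lambda(n,0)},\qquad
\lambda(a,b)=\sum_{k=b}^{a}\binom{a-b}{k-b}t_k,
\label{csg.eq}
\end{equation}
where $c\in\Omega_n$ and the stem $D$ has $\varpi$ elements, $m$ of which are maximal in $D$. The {\sl couplings} $t_0=1,t_1,t_2,\ldots$ are any complex numbers for which no $\lambda(n,0)$ vanishes. Non-negative couplings give the classical models of \cite{rs}.

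\subsection{Extension to the Sigma-Algebra}

We say that $\mu$ {\sl extends} if it is the restriction of a countably additive function $\fSZ\to\bC$. Its {\sl variation} on $\alpha\in\fZ$ is
\begin{equation}
|\mu|(\alpha)=\sup\sum_i|\mu(\alpha_i)|,
\end{equation}
the supremum being over finite partitions of $\alpha$ into events $\alpha_i\in\fZ$, and $\mu$ has {\sl bounded variation} if $|\mu|(\Omega)<\infty$. We say that $\mu$ is {\sl dominated} if there is a finitely additive $\nu:\fZ\to[0,\infty)$ with $|\mu(\alpha)|\leq\nu(\alpha)$ for all $\alpha\in\fZ$.

\begin{theorem}
\label{ext.thm}
For a finitely additive $\mu:\fZ\to\bC$ the following are equivalent: (i) $\mu$ is dominated, (ii) $\mu$ extends, (iii) $\mu$ has bounded variation. The extension, when it exists, is unique.
\end{theorem}

This is Theorem 2.1 of \cite{sz} with condition (i) added. Going through (i) reduces the proof to a few lines, which are given in Appendix \ref{ext.app}.

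\section{Proof of the Criterion}
\label{results.sec}

We first prove the criterion for arbitrary amplitudes obeying the sum rule, which is Theorem 3.1 of \cite{sz}. We then specialise to $\bC$SG, where Lemma \ref{extreme.lemma} gives their Lemmas 3.4 and 3.5 together, and Corollary \ref{main.cor} is their Corollary 3.6.

\subsection{Bounded Variation for General Amplitudes}
\label{general.sec}

\begin{theorem}[Surya--Zalel]
\label{main.thm}
If $\sum_{n\geq1}\zeta_n^\mx<\infty$, then $\mu$ has bounded variation and extends uniquely to $\fSZ$. If $\sum_{n\geq1}\zeta_n^\mn=\infty$, then $\mu$ has unbounded variation and does not extend.
\end{theorem}

\noindent{\bf Proof:}
The numbers $|A(c\to c')|/(1+\zeta(c))$ are non-negative and obey the sum rule. Used in place of the amplitudes in Eqn.~(\ref{mu.eq}), they define a finitely additive probability $\bP$ on $\fZ$, and
\begin{equation}
|\mu(\cyl{c})|=\bP(\cyl{c})\prod_{r=1}^{n-1}\bigl(1+\zeta(c|_r)\bigr),\qquad c\in\Omega_n.
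\label{key.eq}
\end{equation}

The product is at most $K=\exp\sum_{r\geq1}\zeta_r^\mx$. If $K<\infty$, adding over cylinder sets gives $|\mu(\alpha)|\leq K\,\bP(\alpha)$ for all $\alpha\in\fZ$. Thus $\mu$ is dominated and $|\mu|(\Omega)\leq K$.

The product is also at least $\sum_{r<n}\zeta_r^\mn$. Adding over all $c\in\Omega_n$ gives $|\mu|(\Omega)\geq\sum_{r<n}\zeta_r^\mn$ for every $n$, so the variation is infinite if this series diverges.

The statements about extension follow from Theorem \ref{ext.thm}. \hfill$\square$

\subsection{Chains and Antichains in \texorpdfstring{$\bC$}{C}SG}
\label{csg.sec}

Let $\zeta_n^a$ and $\zeta_n^c$ be the values of $\zeta$ at the $n$-element antichain and chain.

\begin{lemma}
\label{extreme.lemma}
In every $\bC$SG model, $\zeta_n^\mx=\zeta_n^a$ and $\zeta_n^\mn=\zeta_n^c$.
\end{lemma}

\noindent{\bf Proof:}
Let $c\in\Omega_n$. For $R\subseteq[n]$ let $\dn R$ be the stem consisting of the elements of $R$ and their ancestors in $c$. Partition the $2^n$ subsets $R$ into blocks according to the value of $\dn R$, and call this partition $\Pi_c$.

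Given a stem $D$, we have $\dn R=D$ exactly when $R\subseteq D$ and $R$ contains the $m$ maximal elements of $D$. There are $\binom{\varpi-m}{k-m}$ such sets of size $k$, so $\lambda(\varpi,m)=\sum_{R:\,\dn R=D}t_{|R|}$. Hence
\begin{equation}
1+\zeta(c)=\frac{1}{|\lambda(n,0)|}\sum_{B\in\Pi_c}\Bigl|\sum_{R\in B}t_{|R|}\Bigr|.
\label{blocks.eq}
\end{equation}
The right hand side depends on $c$ only through $\Pi_c$, and by the triangle inequality it cannot increase when blocks are merged.

For the antichain $\dn R=R$, so the blocks are singletons. Every $\Pi_c$ is obtained by merging these, and so $\zeta(c)\leq\zeta_n^a$.

For the chain, two subsets share a block exactly when they have the same largest label (taken to be $0$ for $\emptyset$). In any $c$, the largest label of $R$ equals that of $\dn R$ by Eqn.~(\ref{natural.eq}), and is therefore constant on each block of $\Pi_c$. Thus the blocks for the chain are obtained by merging those of $\Pi_c$, and so $\zeta_n^c\leq\zeta(c)$. \hfill$\square$

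Table \ref{blocks.tab} illustrates the argument.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c|c|c|c|c|}
\cline{2-9}
antichain & $\emptyset$ & 1 & 2 & 12 & 3 & 13 & 23 & 123\\
\cline{2-9}
$1\prec2$ only & $\emptyset$ & 1 & \multicolumn{2}{c|}{2,\ \ 12} & 3 & 13 & \multicolumn{2}{c|}{23,\ \ 123}\\
\cline{2-9}
chain & $\emptyset$ & 1 & \multicolumn{2}{c|}{2,\ \ 12} & \multicolumn{4}{c|}{3,\ \ 13,\ \ 23,\ \ 123}\\
\cline{2-9}
\end{tabular}
\caption{The partition $\Pi_c$ of the subsets of $[3]$ for three nodes $c$. Each box is a block.}
\label{blocks.tab}
\end{table}

Every subset of the antichain is a stem, with $m=\varpi$. The stems of the chain are $\emptyset$ and the sets $[\varpi]$, $1\leq\varpi\leq n$, for which $m=1$. Eqn.~(\ref{csg.eq}) therefore gives
\begin{equation}
\zeta_n^a=\frac{\sum_{k=0}^n\binom nk|t_k|}{|\lambda(n,0)|}-1,\qquad
\zeta_n^c=\frac{|t_0|+\sum_{\varpi=1}^n|\lambda(\varpi,1)|}{|\lambda(n,0)|}-1,
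\label{explicit.eq}
\end{equation}
and Theorem \ref{main.thm} becomes a test on the couplings.

\begin{corollary}[Surya--Zalel]
\label{main.cor}
Let $\zeta_n^a$ and $\zeta_n^c$ be as in Eqn.~(\ref{explicit.eq}). A $\bC$SG measure has bounded variation and extends uniquely to $\fSZ$ if $\sum_n\zeta_n^a<\infty$. It has unbounded variation and does not extend if $\sum_n\zeta_n^c=\infty$.
\end{corollary}

\subsection{Examples}
\label{examples.sec}

The criterion is now established, and we briefly recover its applications. If all the $t_k$ are non-negative then $\zeta_n^a=0$ and the measure extends. The other extendible models found in \cite{sz} can be treated together.

\begin{claim}
\label{ray.claim}
Suppose that for some $k_0\geq0$ and some real $\phi$ we have $t_k=|t_k|e^{i\phi}$ for all $k>k_0$, and that $t_l\neq0$ for some $l\geq k_0+2$. Then the $\bC$SG measure extends.
\end{claim}

\noindent{\bf Proof:}
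Put $X_n=\sum_{k\leq k_0}\binom nk|t_k|$ and $Y_n=\sum_{k>k_0}\binom nk|t_k|$, so that $|\lambda(n,0)|\geq Y_n-X_n$. Since $X_n=O(n^{k_0})$ and $Y_n\geq\binom nl|t_l|$, we have $X_n/Y_n=O(n^{-2})$. For large $n$ it follows that $\zeta_n^a\leq 2X_n/(Y_n-X_n)=O(n^{-2})$, which is summable. \hfill$\square$

This includes the models with finitely many non-zero couplings whose last two indices differ by at least two, and both of the families with infinitely many non-zero couplings \cite[Claims 3.8 and 3.9]{sz}. No growth condition on the $|t_k|$ is required.

For the negative examples we use the chain. If $t_1=se^{i\phi}\notin[0,\infty)$ with $s>0$, and $t_k=0$ for $k\geq2$, then
\begin{equation}
\zeta_n^c=\frac{1+ns}{|1+nse^{i\phi}|}-1\sim\frac{1-\cos\phi}{ns},
\end{equation}
so the measure does not extend. For complex percolation, $t_k=t^k$ with $q=1/(1+t)$, we have $\lambda(n,0)=q^{-n}$ and $\lambda(\varpi,1)=(1-q)q^{-\varpi}$, whence
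\begin{equation}
\zeta_n^c=\bigl(|q|+|1-q|-1\bigr)\sum_{j=0}^{n-1}|q|^j\ \geq\ |q|+|1-q|-1.
\end{equation}
For $q\notin[0,1]$ the last expression is a positive constant, which gives the non-extension result of \cite{djs}.

\section{Discussion}
\label{discussion.sec}

We have derived the criterion of \cite{sz} from the two identities (\ref{key.eq}) and (\ref{blocks.eq}). Comparing the complex process with a classical one also yields information about the extended measure. Suppose that $\sum_n\zeta_n^a<\infty$, and let $\bP_+$ be the classical model with couplings $|t_k|$. By Eqns.~(\ref{csg.eq}) and (\ref{explicit.eq}), the modulus of an amplitude at stage $n$ is at most $1+\zeta_n^a$ times the corresponding transition probability of $\bP_+$. Hence
\begin{equation}
|\mu(\alpha)|\leq K\,\bP_+(\alpha),\qquad K=\exp\sum_{n\geq1}\zeta_n^a,
\end{equation}
for $\alpha\in\fZ$. The bound persists on $\fSZ$, because for each real $\theta$ the function $K\bP_+-\Real(e^{i\theta}\mu)$ is non-negative on $\fZ$, and so its unique extension is non-negative too.

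An event of probability zero in the classical model therefore has measure zero in the complex one, and almost sure theorems about classical growth become statements of preclusion. For example, suppose also that $t_k\neq0$ for some $k\geq2$. By \cite[Corollary 1]{obs}, for each covariant event $\alpha$ there is an event $\beta$ in the sigma-algebra generated by the stem sets with $\bP_+(\alpha\triangle\beta)=0$. It follows that $\mu(\alpha)=\mu(\beta)$, so that in these complex models, too, covariant questions reduce to questions about stems.

Like the original, our proof does not decide the models for which $\sum_n\zeta_n^c$ converges while $\sum_n\zeta_n^a$ diverges. Eqn.~(\ref{key.eq}) remains exact for them, and it would be interesting to use it with estimates of $\zeta$ along the random histories of $\bP$.

\appendix

\section{Causal Set Terminology}
\label{defs.app}

\begin{itemize}
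\item An element $i$ is an \emph{ancestor} of $j$ if $i\prec j$. The \emph{past} of $j$ is the set of its ancestors.
\item A \emph{stem} (called a partial stem in \cite{rs,sz}) is a finite, possibly empty, subset which contains the ancestors of all its members.
\item An element of a subset $D$ is \emph{maximal} in $D$ if it is an ancestor of no element of $D$.
\item The $n$-element \emph{chain} is the node $1\prec2\prec\cdots\prec n$. The $n$-element \emph{antichain} is the node in $\Omega_n$ with no relations.
\item An event in $\fSZ$ is \emph{covariant} if it is a union of isomorphism classes of orders in $\Omega$.
\item The \emph{stem set} of a finite order $b$ consists of those $\omega\in\Omega$ which have a stem isomorphic to $b$.
\end{itemize}

\section{Extension by Domination}
\label{ext.app}

We use the following standard facts.
\begin{enumerate}
\item[(a)] Every finitely additive $\nu:\fZ\to[0,\infty)$ extends to a finite positive measure on $\fSZ$. This is the Kolmogorov--Carath\'eodory theorem on which the classical models rest. (The tree is finitely branching, so $\Omega$ is compact and the events in $\fZ$ are both open and closed. Countable additivity on $\fZ$ is then automatic, and Carath\'eodory's theorem \cite[Section 3]{bill} applies.)
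\item[(b)] A countably additive complex measure on a sigma-algebra has finite total variation \cite[Theorem 6.4]{rudin}.
\item[(c)] A family of sets which contains an algebra and is closed under limits of monotone sequences contains the sigma-algebra generated by that algebra \cite[Section 3]{bill}.
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{ext.thm}:}

(i)$\Rightarrow$(ii). If $\nu$ dominates $\mu$, then $\nu$, $\nu+\Real\mu$ and $\nu+\Imag\mu$ are non-negative and finitely additive. They extend by (a), and hence so does
\begin{equation}
\mu=(\nu+\Real\mu)+i(\nu+\Imag\mu)-(1+i)\nu .
\end{equation}

(ii)$\Rightarrow$(iii). This follows from (b), since a partition in $\fZ$ is a partition in $\fSZ$.

(iii)$\Rightarrow$(i). Take $\nu=|\mu|$, which satisfies $|\mu(\alpha)|\leq\nu(\alpha)\leq|\mu|(\Omega)<\infty$. It is additive on disjoint events $\alpha,\beta$: partitions of $\alpha$ and of $\beta$ combine into a partition of $\alpha\cup\beta$, and cutting each piece of a partition of $\alpha\cup\beta$ into its parts in $\alpha$ and in $\beta$ cannot decrease the sum of the moduli.

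Finally, the events on which two extensions agree include $\fZ$ and are closed under monotone limits, so the extension is unique by (c). \hfill$\square$

\end{document}
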